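\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amssymb,amsmath,theorem}

\def\Z{{\mathbb{Z}}}
\def\K{{\mathbb{K}}}
\def\A{{\mathcal{A}}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newcommand{\owari}{\hfill$\square$}

\theoremstyle{break}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the division theorem\\ for free arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abe's division theorem states that a hyperplane arrangement $\A$ is free
if some restriction $\A^H$ is free and $\chi(\A^H;t)$ divides
$\chi(\A;t)$. We derive it, over any field, from three short lemmas.
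The proof uses no multiarrangements, no sheaves and no earlier freeness
criterion. A count of Hilbert series shows that two classical maps are
surjective outside codimension three in $H$, and Nakayama's lemma then
gives freeness. The same argument proves the stronger form of the
theorem, in which only the second Betti numbers are compared.
\end{abstract}

\section{Main results}

Fix a field $\K$ of any characteristic, and put $V=\K^\ell$ and
$S=\K[x_1,\ldots,x_\ell]$. We grade
$\Der S=\bigoplus_i S\partial_{x_i}$ by $\deg\partial_{x_i}=0$.
By an \textbf{arrangement} we mean a finite set $\A$ of linear
hyperplanes in $V$. Choose a linear form $\alpha_L$ defining each
$L\in\A$, and set $Q(\A):=\prod_{L\in\A}\alpha_L$. The
\textbf{logarithmic derivation module} of $\A$ is
$$
D(\A):=\{\theta\in\Der S\mid \theta(\alpha_L)\in S\alpha_L
\mbox{ for all }L\in\A\},
$$
and $\A$ is \textbf{free} with \textbf{exponents} $(d_1,\ldots,d_\ell)$
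when $D(\A)\simeq\bigoplus_i S[-d_i]$. We write the
\textbf{characteristic polynomial}, recalled in \S2, as
$\chi(\A;t)=\sum_i(-1)^ib_i(\A)t^{\ell-i}$.

A hyperplane $H\in\A$ determines the \textbf{deletion}
$\A':=\A\setminus\{H\}$ and the \textbf{restriction}
$\A^H:=\{L\cap H\mid L\in\A'\}$, an arrangement in $H$. Terao's addition
theorem \cite{T1} shows that $\A$ is free when $\A'$ and $\A^H$ are free
with compatible exponents. Abe discovered that the freeness of $\A'$
need not be assumed. Our purpose is to give a simple proof of his result.

\begin{theorem}[Division theorem, \cite{A1}, Theorem 1.1]
Let $H\in\A$. If $\A^H$ is free and $\chi(\A^H;t)$ divides $\chi(\A;t)$,
then $\A$ is free.
\label{division}
\end{theorem}

Throughout the article we put
$$
d:=|\A|-|\A^H|,\qquad r(\A,H):=b_2(\A)-b_2(\A^H)-d\,|\A^H|.
$$
Since $b_1$ counts hyperplanes, we have
\begin{equation}
\chi(\A;t)-(t-d)\chi(\A^H;t)=r(\A,H)\,t^{\ell-2}+(\mbox{lower terms}).
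\label{remainder}
\end{equation}
This is the remainder of $\chi(\A;t)$ on division by $\chi(\A^H;t)$, and
$r(\A,H)$ is the integer called $r_0$ in \cite{A1}. Abe also showed that
the vanishing of this one coefficient suffices
(\cite{A1}, Remark 1.8). We prove the theorem in that stronger form.

\begin{theorem}[$b_2$-version of the division theorem, \cite{A1}]
Suppose that $r(\A,H)=0$ and that $\A^H$ is free with exponents
$(d_1,\ldots,d_{\ell-1})$. Then $\A$ and $\A'$ are free, with exponents
$(d_1,\ldots,d_{\ell-1},d)$ and $(d_1,\ldots,d_{\ell-1},d-1)$
respectively.
\label{b2}
\end{theorem}

The key is an algebraic interpretation of $r(\A,H)$. Put
$\alpha:=\alpha_H$ and $R:=S/\alpha S$, and write $\overline f$ for the
class of $f\in S$ in $R$. \textbf{Terao's polynomial}
$B:=\overline{Q(\A')}/Q(\A^H)\in R$ has degree $d-1$. There are two
degree-preserving $S$-linear maps (see Lemma \ref{maps}):
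\begin{align*}
\rho&:D(\A)\to D(\A^H), & \rho(\theta)(\overline f)&:=\overline{\theta(f)},\\
\sigma&:D(\A')\to RB, & \sigma(\theta)&:=\overline{\theta(\alpha)}.
\end{align*}
Let $C_\rho$ and $C_\sigma$ be their cokernels. For a module, $\dim$
denotes the Krull dimension, with $\dim 0=-\infty$.

\begin{theorem}[Remainder and cokernels]
For every $H\in\A$ we have $r(\A,H)\ge0$. Equality holds if and only if
$\dim C_\rho\le\ell-4$ and $\dim C_\sigma\le\ell-4$. When $\ell=3$,
$$
r(\A,H)=\dim_\K C_\rho+\dim_\K C_\sigma.
$$
\label{coker}
\end{theorem}

\begin{example}
Let $Q(\A)=x_1x_2x_3(x_1+x_2+x_3)$ in $\K^3$ and $\alpha=x_1+x_2+x_3$.
Then $d=1$ and $r(\A,H)=6-2-3=1$. The module $D(\A')$ is generated by the
$x_i\partial_{x_i}$, so $C_\sigma\simeq\K$, and Theorem \ref{coker} gives
$C_\rho=0$. Thus $\rho$ maps onto a free $R$-module, although $\A$ is a
standard example of a non-free arrangement. This is why we consider both
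maps.
\end{example}

The proof of Theorem \ref{division} in \cite{A1} shows that Ziegler's
multirestriction \cite{Z} is free, by raising multiplicities one at a
time. It relies on the characteristic polynomial of a multiarrangement and
its local-global formula \cite{ATW}, on the addition theorem for
multiarrangements \cite{ATW2}, and on the Abe--Yoshinaga refinement
\cite{AY2} of Yoshinaga's criterion \cite{Y1}. The later accounts
\cite{A2} and \cite{A4} quote the theorem from \cite{A1}, and we know of
no other proof. We use none of these tools, nor Terao's addition-deletion
and factorization theorems. Instead we observe that $D(\A)/\alpha D(\A)$
is an extension of $\im\rho$ by a shift of $\im\sigma$. The Hilbert series
of this extension gives Theorem \ref{coker}, and dualizing it gives
Theorem \ref{b2}.

The ingredients have the following origins. The maps $\rho$ and $\sigma$
go back to Terao \cite{T1}, and $\sigma$ is the first case of Abe's
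$B$-sequences \cite{A3}. Measuring a cokernel by $b_2$ is an idea of
Yoshinaga \cite{Y2}, who applied it to the Ziegler restriction for
$\ell=3$. The results closest to Theorem \ref{coker} are in \cite{AK} and
\cite{A4}. For $\ell=3$, Abe and Kawanoue \cite{AK} deduce
$\dim_\K C_\rho\le r(\A,H)$ from \cite{Y2}. In \cite{A4}, Abe relates the
equality $r(\A,H)=0$ to the surjectivity of restriction maps. Lemma
\ref{hilb} is a Hilbert series form of known computations of Chern classes
(\cite{MS}, \cite{DS}). Lemma \ref{lift} is a variant for modules of the
splitting criterion in \cite{AY1}. Its proof is a classical argument with
$\Ext$ and Nakayama's lemma, of the kind used by Lipman \cite{L}; see
\cite{AD} for duals of the sequence defined by $\rho$. What we contribute
is the route through Theorem \ref{coker}, and all three lemmas are proved
here in full.

In \S2 we list the standard facts that we need. The theorems above are
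proved in \S3. In \S4, on which \S3 does not depend, we recover Abe's
results on divisional flags and on localizations.

\section{Preliminaries}

Our general references are \cite{OT} and \cite{BH}. Let $L(\A)$ be the set
of intersections of members of $\A$, including $V$, and let $L_i(\A)$
consist of those of codimension $i$. The \textbf{M\"obius function} is
determined by $\mu(V)=1$ and $\sum_{Y\supset X}\mu(Y)=0$ for $X\neq V$.
Then $\chi(\A;t):=\sum_{X\in L(\A)}\mu(X)t^{\dim X}$. In particular
$b_1(\A)=|\A|$, and we set $b_i(\A)=0$ for $i>\ell$.

\begin{theorem}[Deletion-restriction, \cite{OT}, Corollary 2.57]
For $H\in\A$ we have $\chi(\A;t)=\chi(\A';t)-\chi(\A^H;t)$. In particular,
$b_2(\A)=b_2(\A')+|\A^H|$.
\label{delres}
\end{theorem}

For a graded module $N$, put $N[a]_i:=N_{a+i}$,
$N^*:=\Hom_S(N,S)$ and $\Hilb(N):=\sum_i(\dim_\K N_i)z^i$. We abbreviate
$u:=1-z$.

\begin{theorem}[Hilbert--Serre and Rees, \cite{BH}, \S4.1, \S1.2 and \S2.1]
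Let $N\neq0$ be a finitely generated graded $S$-module.
\begin{itemize}
\item[(1)] If $N_i=0$ for $i<0$, then $\Hilb(N)=q(z)/u^{\dim N}$ with
$q\in\Z[z]$ and $q(1)>0$.
\item[(2)] $\Ext^i_S(N,S)=0$ for $i<\ell-\dim N$.
\end{itemize}
\label{CA}
\end{theorem}

\begin{prop}[\cite{Sa}]
$D(\A)$ is reflexive, that is, $D(\A)\simeq D(\A)^{**}$ canonically.
\label{refl}
\end{prop}

\noindent
\textbf{Proof}. The equations $\theta(\alpha_L)=f_L\alpha_L$ $(L\in\A)$,
in the unknowns $\theta$ and $f_L$, exhibit $D(\A)$ as the kernel of a map
of finite free modules. So it is the dual of the cokernel of the
transposed map. Over a noetherian domain, the dual of a finitely generated
module is reflexive. \owari

\section{Proofs of results}

For $H\in\A$, write $I:=\im\sigma$ and $J:=\im\rho$. We begin with the
basic properties of the two maps.

\begin{lemma}
\begin{itemize}
\item[(1)] $\rho$ is well defined, and $\ker\rho=\alpha D(\A')$.
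\item[(2)] $\sigma$ takes values in $RB$, and $\ker\sigma=D(\A)$.
\item[(3)] $\dim C_\sigma\le\ell-3$.
\end{itemize}
\label{maps}
\end{lemma}

\noindent
\textbf{Proof}.
(1)\,\, A derivation $\theta\in D(\A)$ preserves each ideal $\alpha_LS$
$(L\in\A)$, so it induces a derivation of $R$ lying in $D(\A^H)$. The
latter is zero exactly when $\theta=\alpha\eta$ with $\eta\in\Der S$.
Since $\alpha$ is prime to $\alpha_L$ for $L\in\A'$, we have
$\alpha\eta\in D(\A)$ if and only if $\eta\in D(\A')$.

(2)\,\, The kernel is $D(\A)$ by definition. For each $X\in\A^H$ choose
$L_X\in\A'$ with $L_X\cap H=X$, and put
$\beta_X:=\overline{\alpha_{L_X}}$. Let $B_X$ be the product of
$\overline{\alpha_L}$ over the other $L\in\A'$ with $L\cap H=X$. Up to
nonzero scalars, $B_X$ is a power of $\beta_X$ and $B=\prod_XB_X$. So it
is enough to show that each $B_X$ divides $\sigma(\theta)$ for
$\theta\in D(\A')$.

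The Euler derivation $\sum_ix_i\partial_{x_i}$ fixes all linear forms.
Subtracting a multiple of it from $\theta$ does not change
$\sigma(\theta)$, so we may assume that $\theta(\alpha_{L_X})=0$. For each
$L$ occurring in $B_X$, the form $\alpha$ is a linear combination of
$\alpha_L$ and $\alpha_{L_X}$, whence $\alpha_L\mid\theta(\alpha)$. The
product of these $\alpha_L$ therefore divides $\theta(\alpha)$, and
$B_X\mid\sigma(\theta)$.

(3)\,\, If $\A'=\emptyset$, then $C_\sigma=0$. Otherwise, for $X\in\A^H$
take a derivation $\delta$ with constant coefficients such that
$\delta(\alpha_{L_X})=0$ and $\delta(\alpha)=1$. Then
$(Q(\A')/\alpha_{L_X})\delta$ lies in $D(\A')$, and its image under
$\sigma$ is $B\prod_{Y\neq X}\beta_Y$ up to a nonzero scalar. Hence
$C_\sigma$ is killed by the polynomials $\prod_{Y\neq X}\beta_Y$
$(X\in\A^H)$. They have no common factor, so no prime of height at most
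one in $R$ contains them all. \owari
\medskip

By (1) and (2), the chain
$\alpha D(\A)\subset\alpha D(\A')\subset D(\A)\subset D(\A')$ has
successive quotients $I[-1]$, $J$ and $I$. This gives exact sequences
\begin{gather}
0\to I[-1]\to D(\A)/\alpha D(\A)\to J\to0,\label{seq1}\\
0\to J\to D(\A')/\alpha D(\A')\to I\to0.\label{seq2}
\end{gather}

Next we compute Hilbert series. For an arrangement $\A$ in a space of
dimension $\ell\ge0$, and for a finitely generated non-negatively graded
$R$-module $N$, define polynomials in $z$ by
$$
P(\A):=u^\ell\Hilb(D(\A)),\qquad K(N):=u^{\ell-1}\Hilb(N).
$$
With this normalization, $K(D(\A^H))=P(\A^H)$,
$K(D(\A)/\alpha D(\A))=P(\A)$ and $K(RB)=z^{d-1}$.

\begin{lemma}
For every arrangement $\A$,
$$
P(\A)\equiv\ell-|\A|\,u+\left(\binom{|\A|}{2}-b_2(\A)\right)u^2
\pmod{u^3}.
$$
\label{hilb}
\end{lemma}

\noindent
\textbf{Proof}. We use induction on $|\A|$, starting from
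$P(\emptyset)=\ell$. Let $H\in\A$. Since $D(\A')/D(\A)\simeq I$, we have
$$
P(\A')-P(\A)=uK(I)=u\bigl(z^{d-1}-K(C_\sigma)\bigr).
$$
By Lemma \ref{maps} (3) and Theorem \ref{CA} (1), $u^2$ divides
$K(C_\sigma)$. Therefore
$$
P(\A)\equiv P(\A')-u+(d-1)u^2\pmod{u^3}.
$$
The asserted expression obeys the same recursion. Indeed, by Theorem
\ref{delres}, adding $H$ to $\A'$ increases its coefficient of $u^2$ by
$|\A'|-|\A^H|=d-1$. \owari
\medskip

The last lemma does not involve arrangements.

\begin{lemma}
Let $M$ be a finitely generated graded reflexive $S$-module, and let
$$
0\to N_1\to M/\alpha M\to N_2\to0
$$
be a graded exact sequence. Suppose that each $N_j$ is a graded submodule
of a finite graded free $R$-module $F_j$ with $\dim F_j/N_j\le\ell-4$.
If $F_1\oplus F_2\simeq\bigoplus_iR[-a_i]$, then
$M\simeq\bigoplus_iS[-a_i]$.
\label{lift}
\end{lemma}

\noindent
\textbf{Proof}. Write $E^i(-):=\Ext^i_S(-,S)$ and
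$\overline M:=M/\alpha M$. The functor $E^0$ vanishes on $R$-modules. The
resolution $0\to S[-1]\to S\to R\to0$ gives $E^1(R[-a])\simeq R[a+1]$ and
$E^2(R[-a])=0$. By Theorem \ref{CA} (2), $E^i(F_j/N_j)=0$ for $i\le3$.
Hence $E^1(N_j)\simeq E^1(F_j)$ and $E^2(N_j)\simeq E^2(F_j)=0$. The given
sequence now yields $E^2(\overline M)=0$ and an exact sequence
$$
0\to E^1(F_2)\to E^1(\overline M)\to E^1(F_1)\to0.
$$
All its terms are $R$-modules and the outer ones are free, so
$E^1(\overline M)\simeq\bigoplus_iR[a_i+1]$.

Dualizing $0\to M[-1]\xrightarrow{\alpha}M\to\overline M\to0$, we obtain
the exact sequence
$$
0\to M^*\xrightarrow{\alpha}M^*[1]\to E^1(\overline M)\to
E^1(M)\xrightarrow{\alpha}E^1(M)[1]\to E^2(\overline M)=0.
$$
The graded Nakayama lemma gives $E^1(M)=0$, and consequently
$M^*/\alpha M^*\simeq\bigoplus_iR[a_i]$. Lift a homogeneous basis of this
quotient to $M^*$. The lifts generate $M^*$, again by Nakayama's lemma.
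They are independent: as $M^*$ is torsion-free, we could cancel powers of
$\alpha$ from a nontrivial relation until it stayed nontrivial modulo
$\alpha$. Thus $M^*\simeq\bigoplus_iS[a_i]$, and
$M\simeq M^{**}\simeq\bigoplus_iS[-a_i]$. \owari
\medskip

We can now prove the theorems of \S1.
\medskip

\noindent
\textbf{Proof of Theorem \ref{coker}}.
Applying $K$ to (\ref{seq1}), we get
$$
P(\A)=z\bigl(z^{d-1}-K(C_\sigma)\bigr)+P(\A^H)-K(C_\rho).
$$
Substitute Lemma \ref{hilb} for $\A$ and for $\A^H$, together with
$z^d\equiv1-du+\binom d2u^2$. Since $|\A|=|\A^H|+d$ and
$\binom{|\A|}2=\binom{|\A^H|}2+\binom d2+d\,|\A^H|$, the result is
\begin{equation}
zK(C_\sigma)+K(C_\rho)=P(\A^H)+z^d-P(\A)\equiv r(\A,H)\,u^2\pmod{u^3}.
\label{key}
\end{equation}
Expand the two summands on the left in powers of $u$. By Theorem
\ref{CA} (1), a nonzero cokernel $C$ contributes a polynomial whose lowest
term is a \emph{positive} multiple of $u^{\ell-1-\dim C}$. These lowest
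terms cannot cancel. So (\ref{key}) shows that both cokernels have
dimension at most $\ell-3$, that $r(\A,H)\ge0$, and that $r(\A,H)=0$
exactly when both have dimension at most $\ell-4$. If $\ell=3$, the
cokernels have finite length, and the last assertion follows on dividing
(\ref{key}) by $u^2$ and putting $z=1$. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{b2}}.
The $R$-modules $RB\simeq R[-(d-1)]$ and
$D(\A^H)\simeq\bigoplus_iR[-d_i]$ are free. By Theorem \ref{coker}, their
quotients by $I$ and by $J$ have dimension at most $\ell-4$. In view of
Proposition \ref{refl}, Lemma \ref{lift} applies to (\ref{seq1}) and to
(\ref{seq2}). It gives the freeness of $\A$ and of $\A'$ with the stated
exponents. \owari
\medskip

\noindent
\textbf{Proof of Theorem \ref{division}}.
The remainder (\ref{remainder}) is zero by hypothesis. Hence $r(\A,H)=0$,
and Theorem \ref{b2} applies. \owari

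\section{Application to flags and localizations}

For $X\in L(\A)$, put $\A_X:=\{L\in\A\mid X\subset L\}$ and
$\A^X:=\{L\cap X\mid L\in\A\setminus\A_X\}$. Recall that arrangements of
rank at most two are free (\cite{OT}, Chapter 4). Repeated use of Theorem
\ref{division} therefore gives Abe's combinatorial test.

\begin{cor}[\cite{A1}, Theorem 1.3]
Let $X_0\supset\cdots\supset X_{\ell-2}$ with $X_i\in L_i(\A)$. If
$\chi(\A^{X_{i+1}};t)$ divides $\chi(\A^{X_i};t)$ for $0\le i\le\ell-3$,
then $\A$ is free.
\end{cor}

In \cite{A1}, the division theorem is deduced from the localization and
remainder theorem. The inequality in that theorem is contained in Theorem
\ref{coker}. Its local part now comes out as a consequence.

\begin{cor}[\cite{A1}, Theorem 1.7]
If $r(\A,H)=0$, then for every $X\in L_2(\A^H)$ the arrangement $\A_X$ is
free and $\chi((\A_X)^H;t)$ divides $\chi(\A_X;t)$.
\end{cor}

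\noindent
\textbf{Proof}. For $Y\in\A^H$ put $m_Y:=\mu(Y)=|\A_Y|-1$. Then
$\sum_Ym_Y=|\A|-1$ and $\sum_Y(m_Y-1)=d-1$. Since
$d\,|\A^H|=|\A|-1+(d-1)(|\A^H|-1)$, we find
$$
r(\A,H)=\sum_{Z\in L_2(\A),\ Z\not\subset H}\mu(Z)
-\sum_{X\in L_2(\A^H)}\mu^H(X)-\sum_{(Y,Y')}(m_Y-1).
$$
Here $\mu^H$ is the M\"obius function of $\A^H$, and $(Y,Y')$ runs over
the ordered pairs of distinct members of $\A^H$. Group the terms according
to the element $Z\cap H$, $X$ or $Y\cap Y'$ of $L_2(\A^H)$. The group
belonging to $X$ is the same expression for $(\A_X,H)$, so
$$
r(\A,H)=\sum_{X\in L_2(\A^H)}r(\A_X,H).
$$
By Theorem \ref{coker}, every summand vanishes. As $(\A_X)^H$ has rank
two, Theorem \ref{b2} shows that $\A_X$ is free. Finally, the remainder
(\ref{remainder}) for $(\A_X,H)$ has degree at most $\ell-3$. It is
divisible by $t^{\ell-3}(t-1)$, because both characteristic polynomials
are. Hence it is zero. \owari

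\end{document}
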